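\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
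\newcommand{\hW}{\operatorname{h}}

\title{Heegner divisors and the index of non-split Cartan images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\Q$ be a non-CM elliptic curve of height $h$. Bisatt, Furio and Lombardo determined the $p$-adic image of $E$ in the non-split Cartan case and bounded the index of the adelic image by $O(h^{2+\eps})$. We lower the exponent to $5/3$ for the $p$-adic index, provided that $j(E)$ is not a cube or that a second, quadratic, condition holds. For non-cubes we deduce a power saving for the adelic index, depending on the number of non-surjective primes. The proof combines positive relations between Heegner divisors with the recent zero-free half-plane for Hecke $L$-functions.

We also extend the classification of $p$-adic images, and the adelic bound with exponent $2+\eps$, from $\Q$ to every number field.
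\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve without complex multiplication (CM) over a number field. Write $\rho_{E,p^n}$, $\rho_{E,p^\infty}$ and $\rho_E$ for its mod $p^n$, $p$-adic and adelic Galois representations, and put $h(E)=\max\{1,\hW(j(E))\}$, where $\hW$ is the absolute logarithmic Weil height. Serre \cite{Ser72} proved that $\im\rho_E$ has finite index in $\GL_2(\widehat\Z)$. Over $\Q$, a non-surjective image at a prime $p>37$ lies in the normaliser $C_{ns}^+(p)$ of a non-split Cartan subgroup $C_{ns}(p)$, by work of Serre, Mazur and Bilu--Parent--Rebolledo (see \cite{Maz78,BPR13}).

Bisatt, Furio and Lombardo \cite[Theorems 1.1 and 1.2]{BFL} proved two theorems about non-CM curves $E/\Q$. First, if $p>7$ and $\im\rho_{E,p}\subseteq C_{ns}^+(p)$, then
\begin{equation}\label{eq:BFL}
\im\rho_{E,p^\infty}=\pi_n^{-1}\bigl(C_{ns}^+(p^n)\bigr)\quad\text{for some }n\ge1,
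\end{equation}
where $\pi_n$ is reduction modulo $p^n$. Second, the adelic index is $O_\eps(h(E)^{2+\eps})$. The group \eqref{eq:BFL} has index about $p^{2n}/2$, so the exponent $2$ reflects the essentially linear bound for $p^n$ that isogeny estimates provide.

Our first result goes below this bound. Let $\Delta$ be a discriminant of $E$, and let $K_p$ be the quadratic field cut out by $C_{ns}^+(p)/C_{ns}(p)$.

\begin{theorem}\label{thm:A}
Let $E/\Q$ be a non-CM elliptic curve and let $p>7$ be a prime with $\im\rho_{E,p}\subseteq C_{ns}^+(p)$. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] $j(E)$ is not a cube in $\Q$;
\item[(b)] $K_p$ is neither $\Q(\sqrt{\Delta})$ nor $\Q(\sqrt{-\Delta})$.
\end{enumerate}
Then, for every $\eps>0$ and with effective implied constants, the integer $n$ in \eqref{eq:BFL} satisfies
\[
p^n\ll_\eps h(E)^{5/6+\eps},\qquad\text{and hence}\qquad[\GL_2(\Z_p):\im\rho_{E,p^\infty}]\ll_\eps h(E)^{5/3+\eps}.
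\]
\end{theorem}

Condition (a) holds whenever $\rho_{E,3}$ is surjective. It also gives a power saving for the adelic index.

\begin{theorem}\label{thm:B}
Let $E/\Q$ be a non-CM elliptic curve whose $j$-invariant is not a cube. Let $r$ be the number of primes $p>37$ for which $\rho_{E,p}$ is not surjective. Then $[\GL_2(\widehat\Z):\im\rho_E]$ is $O_\eps(h(E)^{5/3+\eps})$ if $r\le1$. In general it is $O_r(h(E)^{2-\delta_r})$, where $\delta_r=4^{-2^r-3}$.
\end{theorem}

We also remove the restriction to $\Q$ from both theorems of \cite{BFL}. Here there is no condition on $j(E)$.

\begin{theorem}\label{thm:C}
Let $E$ be a non-CM elliptic curve over a number field $K$. Let $p$ be a prime with $\im\rho_{E,p}\subseteq C_{ns}^+(p)$, and suppose that some place of $K$ above $p$ has ramification index $e_0$ with $p>8e_0+1$. Then there is $n\ge1$ such that, in a suitable basis,
\[
\im\rho_{E,p^\infty}=\pi_n^{-1}\bigl(C_{ns}^+(p^n)\bigr)\cap\pi_1^{-1}(\im\rho_{E,p}).
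\]
\end{theorem}

For $K=\Q$ the condition on $p$ is $p>7$, and then $\im\rho_{E,p}=C_{ns}^+(p)$ by \cite{FL}, so we recover \eqref{eq:BFL}.

\begin{theorem}\label{thm:D}
Let $K$ be a number field and let $\eps>0$. Every non-CM elliptic curve $E/K$ satisfies
\[
[\GL_2(\widehat\Z):\im\rho_E]\ll_{K,\eps}h(E)^{2+\eps}.
\]
\end{theorem}

\begin{remark}
One would like a fixed exponent below $2$ for every $E/\Q$, and ultimately an absolute bound. We prove neither; Remark \ref{rmk:limits} explains where the method stops. The constants in Theorems \ref{thm:B} and \ref{thm:D} are ineffective because of our treatment of small primes.

Theorems \ref{thm:A} and \ref{thm:B} use the zero-free half-plane of the recent preprint \cite{OAI}. Theorem \ref{thm:D} uses its extension to number fields in the preprint \cite{Liu}, but only for curves with a $K$-rational isogeny of large prime degree. Theorem \ref{thm:C} uses neither.
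\end{remark}

\subsection{The approach through Heegner divisors}

Put $N=p^n$. The generating series of Heegner divisors on a modular curve satisfies a Poisson summation formula with sign $-1$. A test function that is non-negative together with its Fourier transform therefore gives an \emph{effective} principal divisor on the open curve, supported on CM points. The corresponding modular function cannot vanish at $E$. Its value is divisible by a prime $\ell$ whenever Frobenius or inertia at $\ell$ makes $E$ congruent to one of these CM points.

One test function shows that, if $h(E)$ is not much larger than $N$, then few primes somewhat below $N^2$ split in $K_p$. Inert primes below $N^2/4$ are supersingular. On the other hand, a prime $\ell\equiv1\bmod3$ is ordinary if $j(E)$ is not a cube modulo $\ell$. A second test function shows that the conductor of this cubic character has logarithm $O(h(E)/N^{1-\eps})$. This is so small that any zero-free half-plane produces too many ordinary primes.

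\subsection{Relation to existing literature}

\subsubsection*{Bounds in terms of the height}
These begin with Masser and W\"ustholz \cite{MW93}. The essentially linear bound for the Cartan level is due to Le Fourn \cite{LF16} and Furio \cite{Fur}, and rests on the period theorem of Gaudron and R\'emond \cite{GR14}. Proposition \ref{prop:period} is a version of their argument. Over number fields, Lombardo \cite{Lom15} gave an explicit adelic bound with a much larger exponent. Turcas \cite{Tur} deduces an absolute bound from the Bombieri--Lang conjecture. He also reports an announcement by Alp\"oge of a solution to Serre's uniformity question, in which the proofs are omitted \cite[\S1.4]{Tur}. We make no use of either.

\subsubsection*{Heegner divisors}
The modularity theorem we need is Borcherds's generalisation \cite{Bor99} of the Gross--Kohnen--Zagier theorem, in the form given in \cite{HM20}. Counting primes through congruences with singular moduli is the idea behind the upper bound for supersingular primes in \cite{Elk91}.

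\subsubsection*{Local images}
The proof of \eqref{eq:BFL} in \cite{BFL} uses explicit $p$-adic Hodge theory over $\Q_p$. We instead apply Raynaud's theorem to a subquotient of $E[p^\infty]^2$ that carries an action of $\Z_{p^2}/p^2$. Actions of $\Z_{p^2}/p^n$ on the torsion of $E$ itself are studied by Studnia \cite{Stu}. Our group theory follows Pink \cite{Pin93}, and our treatment of isogeny characters follows Momose \cite{Mom95}.

\subsection{Layout}
Section \ref{sec:prelim} collects the tools. Theorems \ref{thm:C} and \ref{thm:D} are proved in \S\ref{sec:padic} and \S\ref{sec:adelic}. In \S\ref{sec:functions} we bound the values of modular functions, and in \S\ref{sec:heegner} we construct the functions we need. Theorems \ref{thm:A} and \ref{thm:B} follow in \S\ref{sec:Q}.

\section{Preliminaries}\label{sec:prelim}

We write $G_k$ for the absolute Galois group of $k$, $\chi$ for the $p$-adic cyclotomic character and its reductions, and $\omega(N)$ for the number of prime factors of $N$. We put $\mathrm e(x)=\exp(2\pi ix)$. Implied constants may depend on $\eps$. We often use that $C^{\omega(N)}\ll_{C,\eps}N^\eps$.

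\subsection{Inertia at $p$}

\begin{lemma}\label{lem:inertia}
Let $F$ be a finite extension of the completion of $\Q_p^{\mathrm{nr}}$, of degree $e$ with $p>2e+1$. Let $\theta:G_F\to\F_p^\times$ be its fundamental character of level one, and let $E/F$ be semistable. One of the following holds.
\begin{enumerate}
\item[(i)] The composition factors of $E[p]$ are $\theta^r$ and $\theta^{e-r}$, with $0\le r\le e$. We have $0<r<e$ exactly when $E$ is supersingular, and in that case $p$ divides $\#\rho_{E,p}(G_F)$.
\item[(ii)] $E$ is supersingular and $\rho_{E,p}(G_F)$ is the group of $e$-th powers in a non-split Cartan subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[\S\S1.10--1.12]{Ser72}. If $E$ is not supersingular, then $T_pE$ is an extension of the trivial character by $\chi$, and $\chi\equiv\theta^e$. Otherwise consider the Newton polygon of multiplication by $p$ on the formal group. A single slope gives (ii). A vertex at $(p,r)$ gives (i), and then some $p$-torsion points have valuation $r/(p^2-p)$.
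\end{proof}

Since $e<p-1$, Raynaud's theorem \cite[Corollaire 3.3.6]{Ray74} applies over $F$. It says that a morphism between the generic fibres of finite flat commutative $\OO_F$-group schemes of $p$-power order extends uniquely, with flat kernel and cokernel.

\subsection{Zero-free half-planes}

\begin{theorem}\label{thm:QRH}
\begin{enumerate}
\item[(i)] \cite{OAI} Dirichlet $L$-functions, and Hecke $L$-functions of finite-order characters of $\Q(\sqrt{-3})$, have no zeros with $\operatorname{Re}s>7/8$.
\item[(ii)] \cite{Liu} Hecke $L$-functions of finite-order characters of any number field have no zeros with $\operatorname{Re}s>31/32$.
\end{enumerate}
\end{theorem}

Fix a non-zero smooth function $\phi\ge0$ supported in $[1/2,1]$. Let $\xi$ be a non-trivial primitive Hecke character of finite order of a number field $k$, with conductor of norm $q$. If $L(s,\xi)$ has no zeros with $\operatorname{Re}s>\sigma_0$, where $\sigma_0\ge1/2$, then
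\begin{equation}\label{eq:primes}
\sum_{\deg\mathfrak q=1}\xi(\mathfrak q)\,\phi(\mathrm N\mathfrak q/x)\log\mathrm N\mathfrak q\ll_k x^{\sigma_0}\log(2q).
\end{equation}
This follows from the explicit formula, because the Mellin transform of $\phi$ decays rapidly and there are $O_k(\log(q(|t|+2)))$ zeros with ordinate in $[t,t+1]$. For the trivial character the sum is asymptotic to $x\int\phi$.

\subsection{Orders containing the Galois image}

\begin{proposition}\label{prop:period}
Let $E$ be a non-CM elliptic curve over a number field $k$ of degree $d$. Let $R\subseteq M_2(\widehat\Z)$ be an open subring of index $\iota$ containing $\im\rho_E$. Then $\iota^{1/2}\ll d\,(h(E)+\log(d\iota))$, with an effective absolute constant.
\end{proposition}

\begin{proof}
We use the following case of \cite[Th\'eor\`eme 1.2]{GR14}. Let $(A,\mathcal L)$ be a polarised abelian surface over $k\subset\mathbb C$, of stable Faltings height $h_F(A)$. Let $\lambda$ be a period of $A$ that is not tangent to a proper abelian subvariety. Then
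\[
(\deg_{\mathcal L}A)^{1/2}\ll d\,\|\lambda\|^2\max\{1,h_F(A),\log(d\|\lambda\|^2)\}.
\]
Let $\lambda_1,\lambda_2$ be a reduced basis of the period lattice $\Lambda$ of $E$. Put $\tau=\lambda_2/\lambda_1$ and $y=\im\tau$, so that $y\ll d\,h(E)$. The map $g\mapsto(g\lambda_1,g\lambda_2)$ identifies $\End(\Lambda)\otimes\widehat\Z$ with the adelic Tate module of $E^2$, and Galois acts by left multiplication. Thus $R$ is the Tate module of a surface $A/k$ with an isogeny $A\to E^2$ of degree $\iota$. In particular $h_F(A)\ll h(E)+\log\iota$.

The element $1\in R$ gives the period $\lambda=(\lambda_1,\lambda_2)$ of $A$. It is not tangent to an elliptic curve, since $E$ has no CM. Let $\mathcal L$ be the pullback of the product polarisation of type $(b,1)$, where $b=\lceil y^2\rceil$. Then $\deg_{\mathcal L}A=2b\iota$ and $\|\lambda\|^2=(b+|\tau|^2)/y\asymp y$, and the result follows.
\end{proof}

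\section{Classification of $p$-adic images over number fields}\label{sec:padic}

In this section $p\ge5$. We compare a subgroup of $\GL_2(\Z_p)$ with the unit group of the order that it spans.

\subsection{Commutators}

\begin{lemma}[cf.\ \cite{Pin93}]\label{lem:pink}
Let $\fg\subseteq\mathfrak{sl}_2(\Z_p)$ be an open Lie subalgebra with $\det\fg\subseteq p\Z_p$. The matrices $u(x)=\sqrt{1-\det x}+x$, for $x\in\fg$, form a pro-$p$ group. The map $u(x)\mapsto x$ identifies its Frattini quotient with $\fg/([\fg,\fg]+p\fg)$.
\end{lemma}

\begin{proof}
For $x,y\in\fg$ we have $2xy=[x,y]+\tr(xy)$ and $\tr(xy)\in p\Z_p$. Hence $u(x)u(y)=u(z)$ with $z\equiv x+y+\frac12[x,y]\bmod p\fg$, and $u(x)^{-1}=u(-x)$. All these matrices are unipotent modulo $p$, so they form a pro-$p$ group.

Since $x^{p-1}\in p^2\Z_p$, the binomial theorem gives $u(x)^p=u(pcx)$ with $c\in1+p\Z_p$. So $u(\Z_px)$ is topologically generated by $u(x)$, and $u(p\fg)$ consists of $p$-th powers. Finally $[\fg,[\fg,\fg]]\subseteq\tr(\fg\fg)\fg\subseteq p\fg$. Therefore the commutator of $u(x)$ and $u(y)$ is $u([x,y])$ modulo $u(p\fg)$.
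\end{proof}

\begin{setup}\label{setup:H}
Let $H\subseteq\GL_2(\Z_p)$ be an open subgroup which is not absolutely irreducible modulo $p$. Assume that $H$ contains an element $t$ whose eigenvalues modulo $p$ have ratio different from $\pm1$.
\end{setup}

The ring $\OO=\Z_p[t]$ is $\Z_p\times\Z_p$ or the unramified quadratic ring $\Z_{p^2}$. We have $M_2(\Z_p)=\OO\oplus\OO\sigma$, where $\sigma^2=1$ and $\sigma a=\bar a\sigma$. The order spanned by $H$ is therefore
\[
R=\OO\oplus\fa\sigma
\]
for an ideal $\fa\subset\OO$ of index $p^m$, with $m\ge1$. As $\fa\bar\fa=p^m\OO$, the map
\[
\Psi:R\to\OO/p^m\OO,\qquad a+b\sigma\mapsto a,
\]
is a ring homomorphism. Put $U=\{g\in R:\Psi(g)=1,\ \det g=1\}$ and $A=R^\times/U$.

The group $\OO^\times$ surjects onto $A$. So $A=(\OO/p)^\times\times A'$, where $A'$ is the quotient of $1+p\OO$ by the elements of norm one in $1+p^m\OO$. If $m=1$, the determinant identifies $A'$ with $1+p\Z_p$. If $m\ge2$, then $\Psi$ identifies the Frattini quotient of $A'$ with $(1+p\OO)/(1+p^2\OO)$.

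\begin{lemma}\label{lem:comm}
In Setup \ref{setup:H}, the closed commutator subgroup $[H,H]$ equals $U$.
\end{lemma}

\begin{proof}
Clearly $[H,H]\subseteq U$. We have $U=u(\fg)$ for $\fg=p^m\OO^{\tr=0}\oplus\fa\sigma$, and $[\fa\sigma,\fa\sigma]=p^m\OO^{\tr=0}$. By Lemma \ref{lem:pink}, the Frattini quotient of $U$ is $\fa/p\fa$, via the coefficient of $\sigma$.

Conjugation by $t$ acts on this quotient as multiplication by $\zeta=t/\bar t$. Both $\zeta-1$ and $\zeta-\bar\zeta$ are units, so the image of $[H,H]$ is an $\OO$-submodule. For $g=a+b\sigma\in H$, the coefficient of $\sigma$ in $tgt^{-1}g^{-1}$ is $(\zeta-1)ab/\det g$, a unit multiple of $b$. These elements $b$ span $\fa$. Hence $[H,H]$ surjects onto the Frattini quotient.
\end{proof}

\subsection{The abelian quotient}

\begin{proposition}\label{prop:local}
Let $E/F$ be as in Lemma \ref{lem:inertia}. Suppose that $\rho_{E,p^\infty}(G_F)\subseteq H$, with $H$ as in Setup \ref{setup:H}.
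\begin{enumerate}
\item[(i)] If $\OO=\Z_{p^2}$, the image of $G_F$ in $A$ contains $A'$ and has index at most $e$.
\item[(ii)] If $\OO=\Z_p\times\Z_p$ and $m\ge2$, then $\Psi$ restricted to $G_F$ is $(\chi,1)$ or $(1,\chi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Under left multiplication, $R$ is a Galois-stable lattice in $(T_pE)^2$. So every finite quotient of $R$ is a subquotient of some $E[p^k]^2$, and has a finite flat model if $E$ has good reduction.

(i) Here $m$ is even, and $H$ reduces into a non-split Cartan subgroup. Such a subgroup has order prime to $p$, and its elements with eigenvalues in $\F_p$ are scalar. Hence we are in case (ii) of Lemma \ref{lem:inertia}, and the image of $G_F$ in $(\OO/p)^\times$ has index at most $e$.

Let $\GG$ be the finite flat model of $\OO/p^2\OO$, with Galois action through $\Psi$. By Raynaud's theorem, $\OO$ acts on $\GG$, the kernel $\GG[p]$ is flat, and $\GG[p]\cong\GG/\GG[p]\cong E[p]$. The special fibre of $\GG$ is thus connected. Its tangent space is that of $\GG[p]$, so it has dimension one. Consequently $\GG=\operatorname{Spec}\OO_F[x]/(f)$, where $x$ generates the augmentation ideal.

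Let $v$ be the normalised valuation of $F$. The sum of $v(x(P))$ over the non-zero points $P$ of $\GG$ is $v(f'(0))$, the length of the module of invariant differentials. This length is additive in exact sequences and equals $e$ for $E[p]$. So the points of exact order $p^2$ contribute $2e-e=e$. There are $p^4-p^2$ of them, and $\OO^\times$ permutes them transitively by automorphisms of $\GG$. Each therefore has
\[
v(x(P))=\frac{e}{p^2(p^2-1)}.
\]
As $p\nmid e$, the image of $G_F$ in $(\OO/p^2)^\times$ has order divisible by $p^2$. It then contains $(1+p\OO)/(1+p^2\OO)$, which proves (i).

(ii) Write $\Psi=(\Psi_1,\Psi_2)$. Suppose that $E$ is supersingular, and let $\GG$ be the model of $\Z/p^2\Z$ with action through $\Psi_1$. Its special fibre is an extension of $\alpha_p$ by $\alpha_p$. It is killed by $p$, the composite of Frobenius and Verschiebung. This contradicts the flatness of $\GG[p]$.

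So $T_pE$ is an extension of $1$ by $\chi$, and $(g-\chi(g))(g'-1)=0$ in $R$ for all $g,g'\in G_F$. Applying $\Psi_i$, and using that $\chi$ is non-trivial modulo $p$, gives $\Psi_i\in\{1,\chi\}$. Finally $\Psi_1\Psi_2=\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Put $G=\im\rho_{E,p^\infty}$. The assertion is that $G$ lies in $\pi_n^{-1}(C_{ns}^+(p^n))$ and contains all of its elements congruent to $1$ modulo $p$. This is invariant under quadratic twists. We may thus assume that $E$ becomes semistable over a field $F$ as in Lemma \ref{lem:inertia} with $e\le4e_0$.

The group $C_{ns}^+(p)$ has order prime to $p$, and its elements with eigenvalues in $\F_p$ have eigenvalue ratio $\pm1$. This excludes case (i) of Lemma \ref{lem:inertia}. A generator of $\rho_{E,p}(G_F)$ therefore has eigenvalue ratio of order at least $(p+1)/e>2$, and so lies in $C_{ns}(p)$.

Hence $H=G\cap\pi_1^{-1}(C_{ns}(p))$ is as in Setup \ref{setup:H}, with $\OO=\Z_{p^2}$ and $R=\OO+p^nM_2(\Z_p)$ for some $n\ge1$. By Lemma \ref{lem:comm} and Proposition \ref{prop:local}(i), $H$ contains $1+p\OO+p^nM_2(\Z_p)$. Since $G$ normalises $R$, its reduction modulo $p^n$ normalises the Cartan subgroup $(\OO/p^n)^\times$.
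\end{proof}

\section{Adelic bounds over number fields}\label{sec:adelic}

Let $E/K$ be as in Theorem \ref{thm:D}. The constants $C$ and $p_0$ below depend only on $K$. We take $p_0\ge37$ sufficiently large, and larger than every prime ramified in $K$. Let $\Sigma$ be the finite set of primes $p>p_0$ at which $\rho_{E,p}$ is not surjective. At the other primes $p>p_0$, the representation $\rho_{E,p^\infty}$ is surjective.

Let $w$ be a place of $\overline K$ above $p\in\Sigma$. Let $F_w$ be the smallest extension of the completed maximal unramified extension of $K$ at $w$ over which $E$ is semistable. Its degree $e_w$ lies in $\{1,2,3,4,6\}$. The group $I_w=G_{F_w}\subset G_K$ acts unipotently on $T_\ell E$ for $\ell\ne p$.

Suppose that $E[p]$ is irreducible. Then $\im\rho_{E,p}$ has order prime to $p$. By Lemma \ref{lem:inertia}, each $I_w$ has cyclic image, of projective order at least $(p-1)/6>5$. By \cite[\S2]{Ser72}, the group $\im\rho_{E,p}$ normalises a Cartan subgroup, and this subgroup contains the image of every $I_w$. It defines an extension of $K$ of degree at most $2$.

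Let $K'$ be the compositum of these extensions for $p\in\Sigma$. Put $H=\rho_E(G_{K'})$ and $H_p=\rho_{E,p^\infty}(G_{K'})$. All the groups $I_w$ lie in $G_{K'}$, because unipotent elements have odd order modulo an odd prime.

\begin{lemma}\label{lem:sig}
Let $p\in\Sigma$, and suppose that $H_p$ is reducible modulo $p$, with characters $\psi_1,\psi_2$. Write $\psi_1|_{I_w}=\theta^{r_w}$ with $0\le r_w\le e_w$. Then $a_w=r_w/e_w$ takes at least two values as $w$ runs over the places above $p$.
\end{lemma}

\begin{proof}
If $E[p]$ is irreducible over $K$, then $a_w\in\{0,1\}$ by Lemma \ref{lem:inertia}. Some element of $G_K$ interchanges $\psi_1$ and $\psi_2$, so both values occur.

Now let $\psi_1,\psi_2$ be characters of $G_K$, and suppose that $a_w=a$ is constant. Then $\psi_1^{12}\chi^{-12a}$ is unramified at every finite place. So $\psi_1^c=\chi^{ca}$, where $c$ is $24$ times the class number of $K$. If $a\in\{0,1\}$, a curve isogenous to $E$ has a point of order $p$ over an extension of degree at most $c$. This contradicts Merel's theorem \cite{Mer96} for large $p_0$.

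Suppose that $0<a<1$. Let $\mathfrak q$ be a degree one prime of $K$, of norm $q\ge5$ with $4q^{2c}<p$. Potentially multiplicative reduction at $\mathfrak q$ would force $q^{ca}\equiv1$ or $q^{ca}\equiv q^c$ modulo $p$, which is impossible. So a Frobenius element has characteristic polynomial $X^2-bX+q\in\Z[X]$ with $b^2\le4q$. If $\pi$ is a root, then $p$ divides $|\pi^c-q^{ca}|^2\le4q^{2c}$. Hence $\pi^c=q^{ca}=\bar\pi^c$. This gives $q\mid b$, so $b=0$, and $-q$ is a square modulo $p$.

The non-trivial character $\bigl(\frac{\mathrm N(\cdot)}p\bigr)$ of $K$ is thus constant on all such $\mathfrak q$. For large $p$ this contradicts \eqref{eq:primes} and Theorem \ref{thm:QRH}(ii).
\end{proof}

By Lemmas \ref{lem:inertia} and \ref{lem:sig}, each $H_p$ with $p\in\Sigma$ is as in Setup \ref{setup:H}. We write $\OO_p,R_p,m_p,U_p,A_p,A_p'$ for the associated objects.

\begin{lemma}\label{lem:gen}
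For $p\in\Sigma$, the groups $I_w$ with $w\mid p$ generate a closed subgroup of $A_p$ that contains $A'_p$ and has index at most $36$.
\end{lemma}

\begin{proof}
If $\OO_p=\Z_{p^2}$, this is Proposition \ref{prop:local}(i). Otherwise Lemma \ref{lem:sig} gives two independent vectors $(r_w,e_w-r_w)$. Their determinant has absolute value at most $36$, which bounds the index in $(\OO_p/p)^\times$. If $m_p=1$ we obtain $A_p'$ from the determinant. If $m_p\ge2$, both possibilities in Proposition \ref{prop:local}(ii) occur, and together they generate $A'_p$.
\end{proof}

\begin{proposition}\label{prop:index}
We have $[\GL_2(\widehat\Z):\im\rho_E]\le C^{\#\Sigma+1}\prod_{p\in\Sigma}p^{m_p}$.
\end{proposition}

\begin{proof}
The group $H$ lies in $\prod_{p\notin\Sigma}\GL_2(\Z_p)\times\prod_{p\in\Sigma}R_p^\times$, which has index at most $\prod_{p\in\Sigma}2p^{m_p}$. This product is an extension of $\mathcal A$ by $\mathcal U$, where
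\[
\mathcal A=\prod_{p\notin\Sigma}\Z_p^\times\times\prod_{p\in\Sigma}A_p,\qquad\mathcal U=\prod_{p\notin\Sigma}\SL_2(\Z_p)\times\prod_{p\in\Sigma}U_p.
\]

Consider first the image of $H$ in $\mathcal A$. Wild inertia above $p\in\Sigma$ acts trivially on $T_\ell E$ for $\ell\ne p$. By Lemma \ref{lem:gen}, the image therefore contains each factor $A_p'$. Modulo these factors, $I_w$ maps trivially to the components at $\ell\neq p$, since it acts unipotently there. So the image contains a subgroup of $\prod_{p\in\Sigma}A_p$ of index at most $36^{\#\Sigma}$. Its projection to $\prod_{p\notin\Sigma}\Z_p^\times$ has index at most $[K':\Q]\le2^{\#\Sigma}[K:\Q]$.

It remains to show that $[H,H]$ has bounded index in $\mathcal U$. It surjects onto $U_p$ for $p\in\Sigma$, by Lemma \ref{lem:comm}, and onto $\SL_2(\Z_p)$ for the other $p>p_0$. Let $D$ be its projection to $\prod_{p\le p_0}\SL_2(\Z_p)$. No two of these groups have a common finite simple quotient. By Goursat's lemma, $[H,H]$ is their product.

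For fixed $K$ and $p$, the index of $\im\rho_{E,p^\infty}$ is bounded independently of the non-CM curve $E$ \cite{Ara08}. The joint image at the primes $p\le p_0$ then has bounded index too. Indeed, its subgroup of elements trivial modulo every $p\le p_0$ is pronilpotent, and so is the product of its projections. There are thus finitely many possible joint images. The projection of $H$ contains all squares in the joint image, so $D$ has bounded index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $\iota=\prod_{p\in\Sigma}p^{m_p}$, so that $\#\Sigma=\omega(\iota)$. Apply Proposition \ref{prop:period} over $K'$, to the ring with components $R_p$ for $p\in\Sigma$ and $M_2(\Z_p)$ elsewhere. It gives $\iota^{1/2}\ll_K2^{\omega(\iota)}(h(E)+\log\iota)$, so $\iota\ll_Kh(E)^{2+\eps}$. Now use Proposition \ref{prop:index}.
\end{proof}

\section{Modular functions with prescribed zeros}\label{sec:functions}

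Let $M\ge3$ be odd. Let $Y$ be the curve over $\Q(\zeta_M)$ that classifies elliptic curves with a basis of the $M$-torsion of Weil pairing $\zeta_M$. Let $X$ be its compactification, and let $d$ be the degree of $j:X\to\mathbb P^1$. For distinct points $P,z\in Y(k)$ over a number field $k$, put
\[
(P\cdot z)=\frac1{[k:\Q]}\sum_{\mathfrak q\nmid M}i_{\mathfrak q}(P,z)\log\mathrm N\mathfrak q.
\]
Here $i_{\mathfrak q}(P,z)$ is the largest $i\ge0$ with $P\equiv z\bmod\mathfrak q^i$ on the smooth model of $X$. For $Z=\sum m_z[z]$ with $m_z\ge0$, put
\[
(P\cdot Z)=\sum_zm_z(P\cdot z),\qquad B(Z)=\frac1d\sum_zm_z\bigl(1+\hW(j(z))\bigr).
\]

\begin{proposition}\label{prop:liouville}
Let $Z$ be an effective divisor on $Y$, defined over $\Q(\zeta_M)$, whose class in $\Pic(Y_{\mathbb C})$ is torsion. Assume that $j(z)$ is an algebraic integer for every $z$ in its support. Then every $P\in Y(\overline\Q)$ outside the support satisfies
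\[
(P\cdot Z)\ll\bigl(\hW(j(P))+\log M\bigr)B(Z),
\]
with an effective absolute constant.
\end{proposition}

Both sides are homogeneous in $Z$, so we may replace $Z$ by a multiple. Put $\kappa=\deg Z/d$. By the Manin--Drinfeld theorem we may assume that $\kappa\in\Z$ and that $Z-\kappa j^*(\infty)$ is the divisor of a function $f$ over $\Q(\zeta_M)$. Replacing $f$ by a constant multiple of $f^d$, we may also assume that
\begin{equation}\label{eq:norm}
\prod_{\gamma\in\SL_2(\Z/M\Z)/\pm1}f\circ\gamma=\prod_z(j-j(z))^{m_z}.
\end{equation}
We bound $f$ at every place.

\begin{lemma}\label{lem:finite}
At primes not dividing $M$, the divisor of $f$ has no vertical component. At a place above $p\mid M$ we have $|f(P)|\le|p|^{-12\kappa}\max\{1,|j(P)|\}^\kappa$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:norm} is a monic polynomial in $j$ with integral coefficients. It is therefore a unit at the generic point of every component of every fibre. The first assertion follows, since the fibres away from $M$ are irreducible.

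Let $p^a\,\|\,M$. Pull $f$ back to level $4M$, where $j$ has degree $d'$, say. We use the regular model of this curve over $W(\overline\F_p)[\zeta_{p^a}]$ \cite[5.1.1, 10.9.1, 13.7.6]{KM85}. Its special fibre is reduced and has $r=p^{a-1}(p+1)$ components $C_i$, permuted transitively by $\SL_2(\Z/p^a\Z)$. Each component passes through every supersingular point. By the mass formula, the number of these points is
\[
s=\frac{(p-1)d'}{12\,\#\SL_2(\Z/p^a\Z)}.
\]
Let $n_i$ be the order of $f$ along $C_i$, with $n_1$ the smallest. By \eqref{eq:norm}, $\sum n_i=0$. Intersecting $\operatorname{div}f$ with $C_1$ gives
\[
-srn_1=s\sum_{i\ne1}(n_i-n_1)\le\sum_{i\ne1}(n_i-n_1)\,C_i\cdot C_1\le\kappa\,j^*(\infty)\cdot C_1=\frac{\kappa d'}r.
\]
Hence $-n_1\le12\kappa p^a/(p+1)$. Since $p$ has order $p^{a-1}(p-1)$ along each $C_i$, the function $p^{12\kappa}f$ has no vertical poles. Its polar divisor is thus at most $\kappa j^*(\infty)$.
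\end{proof}

\begin{lemma}\label{lem:arch}
For every embedding of $\overline\Q$ in $\mathbb C$,
\[
\log|f(P)|\le\frac1d\sum_zm_z\log^+|j(z)|+O\bigl(\kappa(\log M+\log^+|j(P)|)\bigr).
\]
\end{lemma}

\begin{proof}
Identify $Y(\mathbb C)$ with $\Gamma(M)\backslash\HH$, compatibly with $j$, and put $u=\log|f|$. Let $y(\tau)=\max_{\gamma\in\SL_2(\Z)}\im\gamma\tau$, so that $y\ll1+\log^+|j|$. Let $b=u(\tau_0)$ be the maximum of $u$ on the compact set $\Omega=\{y\le2\}\subset Y(\mathbb C)$. The maximum principle for $\mathrm e(\kappa\tau)f(\gamma\tau)$ at each cusp gives
\[
u\le b+2\pi\kappa y.
\]
By \eqref{eq:norm}, the mean of $u$ on $\Omega$ is at most $\frac1d\sum m_z\log^+|j(z)|+O(\kappa)$. So it suffices to show that $b$ exceeds this mean by $O(\kappa\log M)$.

Let $\psi(\tau)=c-\log(|\eta(\tau)|^{24}(\im\tau)^6)$, where $\eta$ is Dedekind's function and the absolute constant $c$ is chosen so that $\psi\ge y$. Then $g=b+2\pi\kappa\psi-u$ is non-negative. Let $\nu_t$ be the heat kernel measure on $\HH$ centred at $\tau_0$. It is rotation invariant and $u$ is subharmonic, so $\int u\,d\nu_t\ge b$. The hyperbolic Laplacian of $\psi$ is $6$, so $\int\psi\,d\nu_t=\psi(\tau_0)+6t$. Hence $\int g\,d\nu_t\ll\kappa t$ for $t\ge2$.

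The image of $\nu_t$ on $Y(\mathbb C)$ has density $k_t(\tau_0,\cdot)$, where $k_t$ is the heat kernel of $Y(\mathbb C)$. Let $V=\pi d/3$ be the volume. Selberg's spectral gap $3/16$ \cite{Sel65} gives
\[
|k_t(\tau_0,\tau)-V^{-1}|\le e^{-3(t-2)/16}\,k_2(\tau_0,\tau_0)^{1/2}k_2(\tau,\tau)^{1/2}.
\]
On $\Omega$ the diagonal values of $k_2$ are $O(1)$, as they are at most those of level one. So for some $t\ll\log M$ the density is at least $1/(2V)$ on $\Omega$. The set $\Omega$ carries a fixed proportion of the volume. Thus the mean of $b-u\le g$ on $\Omega$ is $O(\kappa\log M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liouville}]
Work over a number field over which $P$ and the points of $Z$ are defined. For $\mathfrak q\nmid M$, Lemma \ref{lem:finite} gives
\[
\operatorname{ord}_{\mathfrak q}f(P)=\sum_zm_zi_{\mathfrak q}(P,z)-\kappa\max\{0,-\operatorname{ord}_{\mathfrak q}j(P)\}.
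\]
Apply the product formula to $f(P)\ne0$, using Lemmas \ref{lem:finite} and \ref{lem:arch} at the remaining places.
\end{proof}

\section{Positive relations between Heegner divisors}\label{sec:heegner}

\subsection{The summation formula}

Let $L$ be the lattice of integral $2\times2$ matrices of trace zero. Give it the quadratic form $Q=\det$, of signature $(1,2)$, and the bilinear form $(x,y)=-\tr(xy)$. Its dual is $L^\vee=\{\beta-\frac12\tr\beta:\beta\in M_2(\Z)\}$, and $[L^\vee:L]=2$. As $M$ is odd, $L^\vee/ML^\vee=L/ML$.

We view $\HH$ as the set of positively oriented complex structures on $\R^2$. Each $x\in L^\vee$ with $Q(x)>0$ commutes with exactly one of them, $\tau_x$. For $m>0$ and $\mu\in L^\vee/ML$, define
\[
Z(m,\mu)=\sum_{\substack{x\in\Gamma(M)\backslash(\mu+ML)\\Q(x)=m}}[\tau_x].
\]
The multiplicity of $z\in Y$ in this divisor counts the elements $\beta-\frac12\tr\beta$, with $\beta\in\End(E_z)$, of prescribed degree, parity of $\tr\beta$, and matrix on $E_z[M]$. So $Z(m,\mu)$ is defined over $\Q(\zeta_M)$.

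Call $\varphi:L/ML\to\R$ \emph{positive} if both $\varphi$ and
\[
\widehat\varphi(y)=M^{-3}\sum_{x\in L/ML}\varphi(x)\,\mathrm e(-(x,y)/M)
\]
are non-negative. For such $\varphi$ and for $T>0$, define a weight on $L^\vee$ and an infinite sum of CM points by
\[
\Phi(x)=1_L(x)\varphi(x)e^{-2\pi Q(x)/T}+\frac{T^{3/2}}{\sqrt2}\widehat\varphi(x)e^{-2\pi TQ(x)/M^2},\qquad Z_{\varphi,T}=\sum_{\substack{x\in\Gamma(M)\backslash L^\vee\\Q(x)>0}}\Phi(x)[\tau_x].
\]

\begin{theorem}\label{thm:main}
If $\varphi$ is positive and $P\in Y(\overline\Q)$ is not a CM point, then
\[
(P\cdot Z_{\varphi,T})\ll\bigl(\hW(j(P))+\log M\bigr)B(Z_{\varphi,T}),
\]
with an effective absolute constant.
\end{theorem}

\begin{proof}
Consider the series $\Theta_\mu(\tau)=\sum_{m>0}Z(m,\mu)\,\mathrm e(m\tau/M)$, with coefficients in $\Pic(Y_{\mathbb C})\otimes\Q$. We apply Borcherds's theorem \cite{Bor99}, \cite[Theorem B]{HM20} to the lattice $(L,MQ)$. It says that, after applying any linear form to the coefficients, $(\Theta_\mu)_\mu$ is a modular form of weight $3/2$ for the Weil representation of this lattice. There is no constant term because the Hodge bundle is torsion on $Y$. In particular the coefficients span a space of finite dimension.

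The lattice has discriminant $2M^3$ and signature $1-2=-1$. The transformation law is therefore
\[
\Theta_\nu(-1/\tau)=\tau^{3/2}\,\frac{\mathrm e(1/8)}{\sqrt{2M^3}}\sum_\mu\mathrm e(-(\mu,\nu)/M)\,\Theta_\mu(\tau).
\]
Take $\tau=iT/M$, and note that $i^{3/2}\mathrm e(1/8)=-1$. Multiplying by $\varphi(\nu)$ and summing over $\nu\in L/ML$, we find that $Z_{\varphi,T}$ converges to zero in $\Pic(Y_{\mathbb C})\otimes\R$.

Write $Z_{\varphi,T}=\sum_{i\in J}c_iZ_i$, where $c_i>0$ and each $Z_i$ is some $Z(m,\mu)$. Choose a finite set $J_0\subseteq J$ indexing a basis for the span of these classes. Let $J_1\supseteq J_0$ be a large finite set. The sum over $J\setminus J_1$ is then a combination of the basis with arbitrarily small coefficients. Absorbing it gives a real relation supported on $J_1$, and rational relations are dense among the real ones. So there are rational $c_i'\in(c_i/2,2c_i)$ with $\sum_{i\in J_1}c_i'Z_i=0$ in $\Pic(Y_{\mathbb C})\otimes\Q$. Apply Proposition \ref{prop:liouville} to a multiple of this divisor, and let $J_1$ exhaust $J$.
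\end{proof}

\subsection{Two test functions}

Let $N>1$ be prime to $6$. Let $\fc\subset L/NL$ be the trace-zero part of a non-split Cartan subalgebra. Call a submodule $W\subseteq L/NL$ \emph{admissible} if, for each $p^n\,\|\,N$, it reduces modulo $p^n$ to $\fc$ or to $\fc^\perp$. Let $I_W$ be its index. Then $W^\perp$ is admissible and $I_WI_{W^\perp}=N^3$.

Every $x\in L^\vee$ with $Q(x)>0$ can be written $x=kx_1$, where $k\ne0$ is an integer and $x_1$ corresponds to a primitive positive binary form of discriminant $-D$. Thus $Q(x)=k^2D/4$. If $\overline\Phi$ is the average of $\Phi$ under conjugation by $\SL_2(\Z)/\Gamma(M)$, then
\begin{equation}\label{eq:B}
B(Z_{\varphi,T})\le\sum_{k\ne0}\ \sum_{x_1\text{ reduced}}\overline\Phi(kx_1)\bigl(1+\hW(j(\tau_{x_1}))\bigr).
\end{equation}

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[(i)] The sum of $1+\hW(j(\tau_{x_1}))$ over the reduced $x_1$ of discriminant $-D$ is $O(D^{1/2+\eps})$.
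\item[(ii)] If $W$ is admissible, the proportion of $\gamma\in\SL_2(\Z/N\Z)$ with $\gamma(kx_1)\gamma^{-1}\in W$ is at most $5^{\omega(N)}\gcd(k,N)^2/I_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $j$-invariants form a full set of conjugate algebraic integers. So the sum is $O(\sum\sqrt D/a)$, taken over the reduced forms $(a,b,c)$. For given $b$, the integer $a$ divides $(b^2+D)/4$ and is at least $\max\{1,|b|\}$. Now use the divisor bound and sum over $|b|\le\sqrt D$.

(ii) The condition says that $\gamma x_1\gamma^{-1}\in W$ modulo $N/\gcd(k,N)$. So we may assume that $k=1$ and $N=p^n$. The centraliser of $x_1$ consists of the $a+bx_1$ with $a^2+b^2Q(x_1)=1$, and has at most $2p^n$ elements. The orbit therefore has at least $\frac49p^{2n}$ elements. They are non-zero modulo $p$ and share the same value of $Q$. At most $2$ such elements lie in $\fc$, and at most $2p^n$ lie in $\fc^\perp$.
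\end{proof}

\begin{lemma}\label{lem:test1}
Let $M=N$, let $W$ be admissible and let $1\le T\le N^2$. Then $\varphi=1_W$ is positive, and $B(Z_{\varphi,T})\ll N^\eps(1+T^{3/2}/I_W)$.
\end{lemma}

\begin{proof}
We have $\widehat\varphi=I_W^{-1}1_{W^\perp}$. By Lemma \ref{lem:count}, the first term of $\Phi$ contributes to \eqref{eq:B}
\[
\ll\frac{N^\eps}{I_W}\sum_{k,D\ge1}k^2D^{1/2+\eps}e^{-\pi k^2D/2T}\ll\frac{N^\eps}{I_W}\sum_{k\ge1}k^2\Bigl(\frac T{k^2}\Bigr)^{3/2+\eps}\ll\frac{N^\eps T^{3/2+\eps}}{I_W}.
\]
In the same way, the second contributes $\ll T^{3/2}I_W^{-1}\cdot N^\eps(N^2/T)^{3/2+\eps}I_{W^\perp}^{-1}\le N^{3\eps}$.
\end{proof}

The second test function gives a much larger multiplicity to a single CM point.

\begin{lemma}\label{lem:test2}
Let $M=T=N^2$, and let $s\in L/N^2L$ reduce to a generator of $\fc$. There is a positive function $\varphi_s$ with $B(Z_{\varphi_s,T})\ll N^\eps$ and the following property. If $\alpha\in L/N^2L$ satisfies $\alpha\equiv s\bmod N$ and $Q(\alpha)=Q(s)$, then $\varphi_s(k\alpha)\ge e^{-\pi}$ for $1\le k\le N$.
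\end{lemma}

\begin{proof}
Since $(s,s)$ is a unit, each $x\in L/N^2L$ is uniquely $ts+x'$ with $x'\perp s$. Put
\[
\vartheta(t)=\sum_{r\equiv t\bmod N^2}e^{-\pi r^2/N^2},\qquad\varphi_s(x)=\begin{cases}\vartheta(t)&\text{if }x'\equiv0\bmod N,\\0&\text{otherwise.}\end{cases}
\]
Poisson summation gives $\sum_t\vartheta(t)\mathrm e(-tt'/N^2)=N\vartheta(t')$. Hence $\widehat\varphi_s(y)=N^{-3}\varphi_s((s,s)y)$, and $\varphi_s$ is positive.

On the support of $\varphi_s$ we have $Q(x)=t^2Q(s)$. For $x=\alpha$ this gives $t^2=1$, and $t\equiv1\bmod N$, so $t=1$. Thus $\varphi_s(k\alpha)=\vartheta(k)\ge e^{-\pi}$.

It remains to bound $B$. Put $m=k^2D$. Each of the two terms of $\Phi(kx_1)$ vanishes unless $kx_1\in\fc$ modulo $N$. Each is at most
\[
e^{-\pi m/2N^2}\sum_{r\in\Z,\ r^2\equiv um\bmod N^2}e^{-\pi r^2/N^2},
\]
for a unit $u$ depending only on $s$ and the term. In this sum $g=\gcd(k,N)$ divides $r$, so $g^2D^{1/2}\le\gcd(r,N)m^{1/2}$. Each $m$ arises from $O(m^\eps)$ pairs $(k,D)$. Since $I_\fc=N^2$, \eqref{eq:B} and Lemma \ref{lem:count} give
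\[
B(Z_{\varphi_s,T})\ll N^{-2+\eps}\sum_{r\in\Z}\gcd(r,N)e^{-\pi r^2/N^2}\sum_{\substack{m\ge1\\um\equiv r^2\bmod N^2}}m^{1/2+2\eps}e^{-\pi m/2N^2}.
\]
The inner sum is $O(N^{1+4\eps})$. The remaining sum over $r$ is at most $\sum_{g\mid N}g(1+N/g)\ll N^{1+\eps}$.
\end{proof}

\section{Application to elliptic curves over $\Q$}\label{sec:Q}

\begin{setup}\label{setup:Q}
Let $E/\Q$ be a non-CM elliptic curve, and put $h=h(E)$ and $j=j(E)$. Let $N>1$ be prime to $6$, with $\im\rho_{E,p^n}\subseteq C_{ns}^+(p^n)$ for every $p^n\,\|\,N$. Let $\eta_p:G_\Q\to\{\pm1\}$ be the character given by $C_{ns}^+(p)/C_{ns}(p)$.
\end{setup}

Apply Proposition \ref{prop:period} over the field cut out by the $\eta_p$, to the Cartan order of index $N^2$. This recovers the known bound
\begin{equation}\label{eq:linear}
h\gg N^{1-\eps}.
\end{equation}

For $M\in\{N,N^2\}$, a basis of $E[M]$ with Weil pairing $\zeta_M$ gives a point $P\in Y(\overline\Q)$. It also gives a Cartan line $\fc\subset L/NL$. Every admissible module is stable under conjugation by $\im\rho_{E,N}$.

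Let $\ell\nmid6N$ be a prime with $v_\ell(j)\ge0$, and let $\tilde E$ be the good reduction of $E$ at a place of $\overline\Q$ above $\ell$. By \cite[Theorems 2 and 3 and their proofs]{ST68}, inertia acts on the prime-to-$\ell$ torsion through a cyclic subgroup of $\operatorname{Aut}\tilde E$. Its order is $e_\ell=12/\gcd(12,v_\ell(\Delta))$. A Frobenius element acts as an endomorphism of $\tilde E$ of degree $\ell$.

Fix a Frobenius element $g_\ell$, and use its conjugates at the other places above $\ell$. Let $a_\ell$ be its trace, and let $N_\ell$ be the product of the $p^n\,\|\,N$ with $\eta_p(g_\ell)=-1$. Elements of $C_{ns}^+(p^n)\setminus C_{ns}(p^n)$ have trace zero and lie in $\fc^\perp$. Hence
\begin{equation}\label{eq:hasse}
N_\ell\mid a_\ell,\qquad\text{and so }N_\ell\le2\sqrt\ell\text{ if }a_\ell\ne0.
\end{equation}

\subsection{Frobenius and inertia}

\begin{lemma}\label{lem:lift}
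Let $\varphi$ be positive, and let $\mathcal P$ be a finite set of primes $\ell\nmid6N$ with $v_\ell(j)\ge0$. Suppose that at every place above every $\ell\in\mathcal P$ there is $\alpha\in\End\tilde E$ of trace zero, with $0<\deg\alpha<\ell^2$ and
\[
\sum_{k\ge1}\varphi(k\alpha)e^{-2\pi k^2\deg\alpha/T}\ge\mu.
\]
Then $\mu\sum_{\ell\in\mathcal P}\log\ell\ll(h+\log N)B(Z_{\varphi,T})$.
\end{lemma}

\begin{proof}
By Deuring's lifting theorem \cite[Chapter 13, Theorem 14]{Lan87}, the pair $(\tilde E,\alpha)$ lifts to characteristic zero. Lifting the basis of $\tilde E[M]$ as well, we obtain a CM point $z$ with the same reduction as $P$. Its multiplicity in $Z_{\varphi,T}$ is at least $\mu$.

The order $\End(E_z)\supseteq\Z[\alpha]$ has conductor prime to $\ell$. So the ramification index of $\ell$ is at most $2$ in $\Q(j(z))$, and at most $12$ in the field of definition of $z$. For $P$ it is at most $6$. Therefore $P$ and $z$ are congruent modulo $\ell^{1/72}$ at the given place. As this holds at every place above $\ell$, the prime $\ell$ contributes at least $\frac1{72}\mu\log\ell$ to $(P\cdot Z_{\varphi,T})$. Now apply Theorem \ref{thm:main}.
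\end{proof}

\begin{proposition}\label{prop:frob}
Let $N_0\mid N$ and $1\le x\le N^2$, and put $I=N^2/N_0$. Then
\[
\sum_{\ell\le x,\ N_\ell=N_0}\log\ell\ll hN^\eps\bigl(x^{1/2}I^{-1/3}+x^{3/2}I^{-1}\bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $N_0$ is prime to $N/N_0$. Let $W$ be $\fc^\perp$ modulo $N_0$ and $\fc$ modulo $N/N_0$, so that $I_W=I$. For $\ell$ in the sum, the endomorphism $\alpha=2g_\ell-a_\ell$ lies in $W$ and has degree $4\ell-a_\ell^2\le4\ell$. Apply Lemmas \ref{lem:test1} and \ref{lem:lift} with $T=\max\{x,I^{2/3}\}$. We have $\mu\gg(T/x)^{1/2}$ and $B\ll N^\eps T^{3/2}/I$.
\end{proof}

Let $S$ be the set of primes $\ell\nmid6N$ of one of the following kinds:
\begin{itemize}
\item $v_\ell(j)<0$;
\item $v_\ell(j)\ge0$ and $e_\ell\in\{3,6\}$;
\item $v_\ell(j)\ge0$, $e_\ell=4$, and every $\eta_p$ is unramified at $\ell$.
\end{itemize}

\begin{proposition}\label{prop:cond}
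We have $\sum_{\ell\in S}\log\ell\ll hN^{-1+\eps}$.
\end{proposition}

\begin{proof}
If $v_\ell(j)<0$, Tate's uniformisation shows that $\im\rho_{E,N}$ contains a conjugate of $\bigl(\begin{smallmatrix}1&2v_\ell(j)\\0&1\end{smallmatrix}\bigr)$. This element has odd order, so its trace-zero part lies in $\fc$. Modulo each $p\mid N$, the line $\fc$ contains no non-zero nilpotent. Hence $N\mid v_\ell(j)$, and these primes contribute at most $h/N$.

For the second kind, inertia contains an element $\beta$ of order $3$, and we put $\alpha=2\beta+1$. For the third kind, let $\alpha$ be a generator of the image of inertia. Then $\alpha$ has trace zero and degree $3$ or $1$ respectively, and it generates $\fc$ modulo $N$.

Treat the two kinds separately. Let $s\in L/N^2L$ be the matrix of one such $\alpha$. Any other is congruent modulo $N$ to $us$, for one of the $2^{\omega(N)}$ elements $u\in\Z/N^2\Z$ with $u^2=1$. Apply Lemmas \ref{lem:test2} and \ref{lem:lift} with $\varphi=\sum_u\varphi_{us}$ and $T=N^2$. We have $\mu\gg N$ and $B\ll N^\eps$.
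\end{proof}

\begin{lemma}\label{lem:ordinary}
Let $x\ge C_\eps(hN^{-1+\eps})^8$, where $C_\eps$ is a sufficiently large effective constant.
\begin{enumerate}
\item[(a)] If $j$ is not a cube, the sum of $\log\ell$ over the $\ell\le x$ with $a_\ell\ne0$ is $\gg x$.
\item[(b)] If $N=p^n$ and $\eta_p$ is not the character of $\Q(\sqrt{\Delta})$ or of $\Q(\sqrt{-\Delta})$, the same holds for the $\ell\le x$ with $a_\ell\ne0$ or $N_\ell=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S'$ consist of $S$ and the primes dividing $6N$. By Proposition \ref{prop:cond} and \eqref{eq:linear}, we have $\sum_{\ell\in S'}\log\ell\ll hN^{-1+\eps}$. The same bound holds for the logarithm of the conductor of a quadratic or cubic character that is unramified outside $S'$. For such a non-trivial character of $\Q$ or $\Q(\sqrt{-3})$, Theorem \ref{thm:QRH}(i) shows that the sum \eqref{eq:primes} is $O(C_\eps^{-1/8}x)$. The primes of $S'$ may be discarded with the same error.

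(a) Since $j\Delta$ is a cube, $\Delta$ is not. So $\Q(\zeta_3,\Delta^{1/3})$ is a cubic extension of $\Q(\zeta_3)$. It is unramified outside $S'$, because $3\mid v_\ell(\Delta)$ there. Hence the primes $\ell\le x$ outside $S'$, with $\ell\equiv1\bmod3$ and with non-trivial Frobenius in this extension, contribute $\gg x$. The extension lies in $\Q(E[3])$ by \cite[\S5.3]{Ser72}. For these $\ell$ the order of $\rho_{E,3}(g_\ell)$ is therefore divisible by $3$, and so $a_\ell\ne0$.

(b) Let $\eta_\Delta$ be the character of $\Q(\sqrt\Delta)$, and put $\xi=\eta_p\eta_\Delta$. Let $\ell\notin S'$. If $e_\ell\le2$, both factors are unramified at $\ell$. If $e_\ell=4$, both are ramified at the odd prime $\ell$. So $\xi$ is unramified outside $S'$. By hypothesis $\xi$ is neither trivial nor the character of $\Q(i)$. Hence the primes $\ell\le x$ outside $S'$ with $\ell\equiv1\bmod4$ and $\xi(\ell)=-1$ contribute $\gg x$.

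Suppose that $a_\ell=0$ for such a prime. A matrix of trace zero that is the identity modulo $2$ has determinant $3$ modulo $4$. So $\rho_{E,2}(g_\ell)$ is a non-trivial element of trace zero, that is, a transposition. Thus $\eta_\Delta(g_\ell)=-1$, which gives $\eta_p(g_\ell)=1$ and $N_\ell=1$.
\end{proof}

\subsection{The $p$-adic and adelic bounds}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We are in Setup \ref{setup:Q} with $N=p^n$. Put
\[
x=\max\{N^{4/3},\ C_\eps(hN^{-1+\eps})^8\}.
\]
We claim that $N^{2-\eps}\ll hx^{1/2}$. If $x\ge N^2/4$, this follows from \eqref{eq:linear}. If $x<N^2/4$, then \eqref{eq:hasse} shows that all the primes supplied by Lemma \ref{lem:ordinary} have $N_\ell=1$. Proposition \ref{prop:frob} with $N_0=1$ then gives $x\ll hN^{\eps-2}x^{3/2}$, which is the claim.

Substituting the value of $x$, we obtain $N^{4/3-\eps}\ll h$ or $N^{6-5\eps}\ll h^5$. As $\eps$ is arbitrary, either inequality gives the stated bound for $p^n$. The index of the group \eqref{eq:BFL} is $p^{2n-1}(p-1)/2$.
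\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply \S\ref{sec:adelic} with $K=\Q$. Every $p\in\Sigma$ is of non-split Cartan type, so Lemma \ref{lem:sig} is not needed. The group $\im\rho_{E,p^\infty}$ normalises $R_p=\Z_{p^2}+p^{m_p/2}M_2(\Z_p)$. Put $N=\prod_{p\in\Sigma}p^{m_p/2}$. By Proposition \ref{prop:index}, the adelic index is $O_r(N^2)$. If $r\le1$, we conclude by Theorem \ref{thm:A}.

In general it suffices to show that $h\gg_rN^{1+\delta_r}$, since $2/(1+\delta_r)\le2-\delta_r$. We may assume that $N$ is large in terms of $r$, so that Setup \ref{setup:Q} holds, and that $h\le N^{1+1/20}$.

The integers $N_\ell$ take at most $2^r$ values. The intervals $(N^{1/2-4s},N^{1/2-s}]$, for $s=4^{-k}$ with $2\le k\le2^r+2$, are disjoint. Choose $s$ so that its interval contains no $N_\ell$, and put $x=N^{1-2s}/4\ge N^{7/8}/4$.

By Lemma \ref{lem:ordinary}(a), the primes $\ell\le x$ with $a_\ell\ne0$ contribute $\gg x$. By \eqref{eq:hasse} they satisfy $N_\ell\le N^{1/2-s}$, and therefore $N_\ell\le N^{1/2-4s}$. Summing Proposition \ref{prop:frob} over the possible values of $N_\ell$, for which $I\ge N^{3/2+4s}$, gives
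\[
1\ll_rhN^\eps\bigl(N^{-1-s/3}+N^{-1-5s}\bigr).
\]
Taking $\eps=s/12$ yields $h\gg_rN^{1+s/4}\ge N^{1+\delta_r}$.
\end{proof}

\begin{remark}\label{rmk:limits}
The value $7/8$ is not essential. With a zero-free half-plane $\operatorname{Re}s>\sigma_0$, the exponent $8$ in Lemma \ref{lem:ordinary} becomes $1/(1-\sigma_0)$. The exponent $5/6$ in Theorem \ref{thm:A} then becomes $\max\{3/4,(3-2\sigma_0)/(5-4\sigma_0)\}$, which is less than $1$ for every $\sigma_0<1$.

When both conditions of Theorem \ref{thm:A} fail, we cannot exclude that almost all primes below $N^2$ are inert in $K_p$. The character $\eta_p$ would detect this, but Proposition \ref{prop:cond} does not control the primes at which it ramifies. For those curves we obtain no improvement on the exponent $2$.
\end{remark}

\end{document}
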